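\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\bo}{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\step}[2]{\medskip\noindent #1) \textbf{#2.}\par\nopagebreak\smallskip\noindent}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title[Rational hulls of totally real tori]{Totally real tori whose rational hull
contains no attached Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth totally real torus in $\C^2$ which is not rationally convex,
although its rational hull contains no Riemann surface attached to it. So the
classical obstruction to rational convexity is not the only one. We also show that
the alternative proved by Duval and Gayet for unknotted tori in $S^3$ fails on open
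sets of totally real tori in $\C^2$.

\smallskip\noindent MSC 2020: 32E20, 32V40, 53D12

\noindent Keywords: totally real torus, rational convexity, Wermer set
\end{abstract}

\maketitle

\section*{0. Introduction}

This paper is about the following problem: when a totally real surface in $\C^2$ is
not rationally convex, must there be a Riemann surface with boundary in it which
accounts for this?

A surface is \emph{totally real} if none of its tangent planes is a complex line. The
\emph{rational hull} $r(K)$ of a compact set $K$ consists of the points $x$ such that
every polynomial vanishing at $x$ has a zero on $K$. The set $K$ is \emph{rationally
convex} if $r(K)=K$. A \emph{Riemann surface attached} to $K$ is a non constant
continuous map $u:(S,\bo S)\to(\C^2,K)$, holomorphic in the interior, where $S$ is a
compact connected bordered Riemann surface. More generally, a \emph{curve attached}
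to $K$ is a non empty bounded closed analytic subset of $\C^2\setminus K$ of pure
dimension one. If $K$ is a totally real surface, $u(S)\setminus K$ is such a curve.

The problem comes from the argument principle. Suppose that finitely many Riemann
surfaces are attached to a surface $T$, and that their boundaries add up to zero in
$H_1(T)$. A polynomial without zeros on $T$ then has no zero on them, so they lie in
$r(T)$. This is the classical obstruction to rational convexity.

\medskip

Let us review what is known. By Duval and Sibony \cite{DS}, a compact totally real
surface is rationally convex exactly when it is lagrangian for some K\"ahler form. A
torus of this kind has attached discs by Gromov \cite{G}. Alexander extended Gromov's
method to all totally real tori, getting discs with one singular boundary point
\cite{A1}. He then found tori without attached discs \cite{A2}, which still have
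attached annuli. Duval and Gayet \cite{DG} showed that this is the general picture
for a totally real torus unknotted in $S^3$: if it is not rationally convex, its
rational hull contains an attached annulus or a pair of attached discs. Attached
annuli also make up the rational hulls computed by Anderson, Gupta and Stout
\cite{AGS}. In the other direction, Dimitroglou Rizell and Lawrence \cite{DL} built
closed surfaces of genus at least two in $\C^2$ with no attached Riemann surface.
These have complex tangencies and are rationally convex. Surfaces whose polynomial
hull is non trivial and has no analytic structure exist in $\C^3$, see Izzo and Stout
\cite{IS}.

\medskip

We show that the answer to the problem is negative.

\begin{theorem}
There is a smooth totally real torus $T$ in $\C^2$ which is not rationally convex,
and such that no curve attached to $T$ is contained in $r(T)$. There is also a smooth
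totally real closed disc in $\C^2$ which is not rationally convex and has no attached
curve at all.
\end{theorem}

The phenomenon is local. One gets $T$ by modifying the standard torus, or any real
analytic rationally convex totally real torus, inside an arbitrarily small ball.
Moreover the alternative of Duval and Gayet cannot be saved by a genericity
assumption, nor by allowing finitely many topological types.

\begin{theorem}
For every $N\geq1$ there is a non empty open set of totally real tori $T$ in $\C^2$
with the following properties: $T$ is not rationally convex, and every Riemann surface
attached to $T$ inside $r(T)$ has Euler characteristic at most $-N$.
\end{theorem}

Duval and Gayet also ask whether every totally real torus has \emph{some} attached
Riemann surface, inside its rational hull or not. We do not settle this question. Our
tori keep the discs of the original torus whose boundaries avoid the small ball.

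\medskip

The construction uses the symplectic form $\sigma=\Im(dw\wedge dz)$, and the classical
fact that it vanishes on every complex curve. It goes as follows.

Wermer \cite{W} obtained hulls without analytic discs as limits of iterated branched
double covers. We run his construction over a pair of pants rather than a disc. There
the covers can be defined by quadratic differentials which are non negative along the
boundary. As a result the boundaries of all the covers, and that of the limit set $X$,
lie in a fixed plane $P_0$ which is lagrangian for $\sigma$.

This plane has two defects. It may have complex tangencies, and many curves are
attached to it. One deformation removes both. Take a plurisubharmonic function
$\varphi$ which is flat on $X$ and strictly plurisubharmonic elsewhere. Moser's method
\cite{M} moves $P_0$ to a plane $P$ which is lagrangian for $\sigma+\delta dd^c\varphi$,
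without moving $X$. Off $X$ this form is positive on complex lines. So $P$ is totally
real, and by Stokes theorem a curve attached to $P$ has to lie in $X$, which is
impossible. On the other hand $X$ stays in the rational hull of a large disc of $P$.
It remains to graft this disc into a torus. Singling out a set by a function which
degenerates only there is in the spirit of the graph constructions of \cite{IS}. Here
the form $\sigma$ replaces their extra dimension.

\medskip

We begin with some standard tools. Smooth means $C^\infty$, and spaces of surfaces
carry the $C^\infty$ topology.

\section*{1. Background}

\step{a}{Currents}
Our currents have bidimension $(1,1)$, so they vanish on $\sigma$. We refer to
\cite{D} for their basic properties. A curve or a Riemann surface attached to a totally
real surface defines by integration a non zero positive closed current on the
complement of that surface. For $\epsilon>0$ we fix a smooth convex function
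$\theta_\epsilon$ on $\R$ which vanishes on $]-\infty,\epsilon/2]$ and has slope $1$ on
$[\epsilon,+\infty[$.

\begin{lemma}\label{stokes}
Let $P$ be a properly embedded smooth totally real surface without boundary in $\C^2$.
Let $\Theta$ be a positive closed current on $\C^2\setminus P$ with bounded support.
Then $\Theta$ has finite mass, and $\int\Theta\wedge d\lambda=0$ for every smooth
$1$-form $\lambda$ on $\C^2$ whose restriction to $P$ is exact.
\end{lemma}

\begin{proof}
We work in a large ball. Let $\rho$ be the distance to $P$ and $\omega$ the standard
K\"ahler form. Take $a>0$ small. On $\{0<\rho<3a\}$ the function $\rho$ is smooth and
its real Hessian is bounded below. As $P$ is totally real, $dd^c\rho^2$ is there at
least a fixed positive multiple of $\omega$. So $\psi=\rho+A\rho^2$ satisfies
$dd^c\psi\geq\omega$ on this set if $A$ is large. Let $\kappa$ be a cut-off function,
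equal to $1$ for $\rho\leq a$ and to $0$ for $\rho\geq2a$. Since $\theta_\epsilon(\psi)$
vanishes near $P$, we may integrate by parts:
$$\int_{\{\psi>\epsilon,\ \rho<a\}}\Theta\wedge\omega\ \leq
\int\kappa\,\Theta\wedge dd^c\theta_\epsilon(\psi)
=\int\theta_\epsilon(\psi)\,\Theta\wedge dd^c\kappa .$$
Letting $\epsilon$ go to $0$ we get, for a constant $C$ independent of $\Theta$,
\begin{equation}\label{mass}
\int\Theta\wedge\omega\ \leq\ C\int_{\{\rho\geq a\}}\Theta\wedge\omega\ <+\infty.
\end{equation}

Now extend a primitive of $\lambda|_P$ to a function on $\C^2$, choosing its normal
derivatives so that its differential equals $\lambda$ at the points of $P$. After
subtracting this differential we have $|\lambda|=O(\rho)$. Let $\kappa_\epsilon$ be equal
to $0$ for $\rho\leq\epsilon$ and to $1$ for $\rho\geq2\epsilon$, with
$|d\kappa_\epsilon|=O(1/\epsilon)$. Then
$\int\kappa_\epsilon\Theta\wedge d\lambda=-\int\Theta\wedge d\kappa_\epsilon\wedge\lambda$.
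This is bounded by a constant times the mass of $\Theta$ in $\{0<\rho\leq2\epsilon\}$,
which tends to $0$.
\end{proof}

If $P$ is compact, the same constants $a$ and $C$ serve in \eqref{mass} for all
surfaces close enough to $P$.

We also need a \emph{maximum principle}. Let $K\subset U$ be compact sets and let
$\Theta$ be a positive closed current on $\C^2\setminus K$ supported in $U$. Let $\psi$
be smooth and strictly plurisubharmonic near $U$, with $\psi\leq0$ on $K$. Then
$\psi\leq0$ on the support of $\Theta$. Indeed $\theta_\epsilon(\psi)$ vanishes near $K$,
so $\int\Theta\wedge dd^c\theta_\epsilon(\psi)=0$ and $\Theta$ vanishes on
$\{\psi>\epsilon\}$.

\step{b}{Convexity}
We use two facts from \cite{S}. A rationally convex compact set has a basis of
rationally convex compact neighborhoods. And by the Oka--Weil theorem, a function
holomorphic near the polynomial hull $\hat K$ of $K$ has the same maximum modulus on
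$\hat K$ as on $K$.

Let $Y$ be compact and polynomially convex. Then there is a smooth plurisubharmonic
function $\varphi$ on $\C^2$ which vanishes to infinite order on $Y$, is strictly
plurisubharmonic off $Y$, and depends only on $|x|$ near infinity. We say that
$\varphi$ is \emph{adapted} to $Y$.

Here is the usual construction. Choose polynomials $p_j$ with $|p_j|<1$ on $Y$, such
that the sets $\{|p_j|>1\}$ cover $\C^2\setminus Y$. Choose $c_j>0$ such that
$|p_j|^2+c_j|x|^2<1$ on $Y$. Let $\theta\geq0$ be smooth and convex, with zero set
$]-\infty,0]$. Put $\varphi_0=\sum t_j\theta(|p_j|^2+c_j|x|^2-1)$, where $t_j>0$ decreases
fast enough. Let $Y$ lie in $\{|x|<r\}$ and let $\kappa$ be a compactly supported
cut-off function equal to $1$ on $\{|x|\leq r+1\}$. Then
$\varphi=\kappa\varphi_0+A\theta(|x|^2-r^2)$ is adapted to $Y$ for $A$ large.

\step{c}{Bordered Riemann surfaces}
The next two results are needed only for Theorem 2. Let $R\subset\C$ be a compact
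domain bounded by $m+1$ real analytic curves.

The first is Ahlfors' covering theorem \cite{Ah}. Let $F$ be a compact connected
Riemann surface with piecewise analytic boundary, and $\pi:F\to R$ a holomorphic map.
Call $A$ the area of $\pi(F)$ and $L$ the length of the part of $\pi(\bo F)$ interior
to $R$, both with multiplicities. Then, for a constant $C$ depending only on $R$,
\begin{equation}\label{ahlfors}
\max(0,-\chi(F))\ \geq\ (m-1)\frac{A}{\operatorname{area}(R)}-CL.
\end{equation}

The second concerns the linear Riemann--Hilbert problem (see \cite[Appendix C]{MS}).
Let $\ell$ be a smooth unimodular function on $\bo R$ and $0<\alpha<1$. The operator
$$D_\ell:C^{1,\alpha}(R,\C)\to C^\alpha(R,\C)\times C^{1,\alpha}(\bo R,\R),\qquad
y\mapsto\big(\bo y/\bo\bar z,\ \Im(y/\ell)\big)$$
is Fredholm. Its cokernel is dual to the space of holomorphic functions $h$, smooth up
to the boundary, such that $h\ell\,dz$ is real along $\bo R$. The pairing of $h$ with
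$(y,0)$ is the real part of $\int_Rhy$.

\section*{2. Proof of Theorem 1}

\step{a}{The set up}
Fix $m\geq2$. For Theorem 1 one can take $m=2$. Let $R$ be the closed disc
$\{|z|\leq m+1\}$ minus the open discs $\{|z-j|<1/3\}$, $1\leq j\leq m$. Put
$H(z)=-\sum_j(z-j)^{-1}$. Over a neighborhood of $R$ we use the coordinates $(z,v)$,
where
$$v=w-H'(z).$$
There $\sigma=d\Im(w\,dz)=d\Im(v\,dz)$. For $0<\eta<1/2$ let
$K_0=\{z\in R,\ |v|\leq\eta\}$.

If $\eta$ is small, $K_0$ is polynomially convex. Indeed $v\prod_j(z-j)^2$ is a
polynomial in $(z,w)$. Its modulus is less than $1$ on $K_0$, and at least $1$ on the
lines $\{z=j\}$. So $\hat K_0$ avoids these lines. The functions $z$, $(z-j)^{-1}$ and
$v$ are therefore holomorphic near $\hat K_0$, and \S1 b) gives $\hat K_0=K_0$. For
the same reason $K_0\cap\{|F|\leq\delta\}$ is polynomially convex whenever $F$ is
holomorphic near $K_0$.

Let $\nu$ be the signed distance to $\bo R$, negative inside $R$. It is smooth on the
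collar $\{|\nu|\leq1/10\}$. There the function $e=2i\,\bo\nu/\bo z$ is unimodular and
$\Im(e\,dz)=d\nu$. Consider the union of $m+1$ annuli
$$\Sigma=\{z\in\bo R,\ v=te(z),\ -1/2\leq t\leq1/2\},$$
and the totally real plane $\Pi=\{w=i\bar z\}$. From now on a \emph{plane} means a
smooth properly embedded copy of $\R^2$ in $\C^2$ which coincides with $\Pi$ outside a
compact set.

\begin{lemma}\label{plane}
There is a plane $P_0$ containing $\Sigma$ on which $\sigma$ vanishes, and which meets
$\{z\in R,\ v=0\}$ only along its boundary and at finitely many other points. If $\eta$
is small, $P_0$ is totally real at the points of $P_0\cap K_0$, and the projection of
$P_0\cap K_0$ to $R$ is not onto.
\end{lemma}

\begin{proof}
Extend $\nu$ from the collar to a smooth real function $f$ on $R^+=\{\nu\leq1/10\}$. For
a generic extension, $f$ has finitely many critical points, and its Laplacian is non
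zero at each of them. Extend $f+\Im H$ from $R^+$ to a smooth real function $\tilde f$
on $\C$, equal to $|z|^2/2$ near infinity. Consider the graph
$\{w=2i\,\bo\tilde f/\bo z\}$. It is a plane, and $\Im(w\,dz)=d\tilde f$ on it, so
$\sigma$ vanishes on it. Over $R^+$ its equation is $v=2i\,\bo f/\bo z$. Over the collar
it is $v=e(z)$.

Choose a smooth embedded arc $\gamma$ crossing the strip $[-1/10,1/10]\times\R$, with
coordinates $(\nu,t)$. We ask that it coincide with $\{t=1\}$ near its two ends, and that
$$\gamma\cap\{\nu\leq0,\ |t|\leq1/2\}=\{0\}\times[-1/2,1/2].$$
Thus $\gamma$ goes down along $\{\nu=0\}$ and climbs back in $\{\nu>0\}$. Replace the part
of the graph over the collar by the annuli $\{v=te(z),\ (\nu(z),t)\in\gamma\}$. On them
$\Im(v\,dz)=t\,d\nu$ is the pull-back of a form on $\gamma$, hence closed. We get a plane
$P_0\supset\Sigma$ on which $\sigma$ vanishes.

The points of $P_0\cap K_0$ over the collar belong to $\Sigma$. In particular none lies
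over $\{-1/10<\nu<0\}$. A tangent plane of $\Sigma$ contains a vertical vector without
being vertical, so it is not complex. At the other points of $P_0\cap K_0$ we have
$|df|=|v|\leq\eta$. For $\eta$ small they lie near the critical points of $f$, where
$\bo v/\bo\bar z=\frac i2\Delta f\neq0$. So $P_0$ is totally real there too. Finally,
over the interior of $R$, the function $v$ vanishes on $P_0$ only at the critical
points of $f$.
\end{proof}

We fix $P_0$ and $\eta$ once and for all.

\step{b}{A Wermer set with boundary in $\Sigma$}
We first produce the quadratic differentials. For $j=1,2$ let $b_j$ be the harmonic
function on $R$ equal to $1$ on the circle $\{|z-j|=1/3\}$ and to $0$ on the rest of
$\bo R$. By reflection, $h_j=2i\,\bo b_j/\bo z$ is holomorphic near $R$. Along $\bo R$
the form $db_j$ is a real multiple of $d\nu$, so $h_j/e$ is real. The quotient $h_1/h_2$
is not constant. Otherwise its value $c$ would be real and $b_1-cb_2$ would be constant,
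whereas it takes the values $0$ and $1$.

Hence, for $a$ in a dense open subset of the interior of $R$, we have $h_2(a)\neq0$,
$(h_1/h_2)'(a)\neq0$, and the number $c=h_1(a)/h_2(a)$ is not real. Then
$$q=(h_1-ch_2)(h_1-\bar ch_2)$$
has a simple zero at $a$. On $\bo R$ we have $q/e^2=|h_1/e-ch_2/e|^2\geq0$.

Let $(\Delta_n)_{n\geq1}$ be a basis of open discs of the interior of $R$. Choose
successively points $a_n\in\Delta_n$ as above, with associated functions $q_n$, in such
a way that $q_k(a_n)\neq0$ for $k<n$. We write Wermer's construction with sums of square
roots, as in \cite{HST}. Given positive numbers $\epsilon_n$ and $\delta_n$, put $F_0=v$,
$\delta_0=\eta$ and
$$F_n(z,v)=\prod\Big(v\pm\epsilon_1\sqrt{q_1(z)}\pm\dots\pm\epsilon_n\sqrt{q_n(z)}\Big),$$
the product being over the $2^n$ choices of signs. This is a monic polynomial in $v$
whose coefficients are holomorphic near $R$. Set
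$$X_n=\{z\in R,\ F_n=0\},\qquad K_n=\{z\in R,\ |F_n|\leq\delta_n\}.$$
We choose $\epsilon_n$ and $\delta_n$ by induction so that, for $n\geq1$,
\begin{enumerate}
\item[(i)] $K_n\subset K_{n-1}$;
\item[(ii)] over each $z\in R$, the fiber of $K_n$ lies within $4^{-n}$ of that of $X_n$;
\item[(iii)] $K_n$ contains no holomorphic graph over $\Delta_n$.
\end{enumerate}

First take $\epsilon_n$ so small that $|F_{n-1}|<\delta_{n-1}$ on $X_n$. Then (i) and (ii)
hold for all small $\delta_n$. If (iii) failed for all $\delta_n$, Montel's theorem would
give a holomorphic graph $\{v=y(z)\}$ over $\Delta_n$ inside $X_n$. On a small disc
around $a_n$ the sums $s=\sum_{k<n}\pm\epsilon_k\sqrt{q_k}$ are holomorphic, and
$$0=F_n(z,y(z))=\prod_s\big((y-s)^2-\epsilon_n^2q_n\big).$$
One factor would vanish identically, so $q_n$ would be a square near its simple zero
$a_n$. This is absurd, and the induction is complete.

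Put $X=\bigcap K_n$. Denote by $\bo X$ and $\bo X_n$ the parts of $X$ and $X_n$ lying
over $\bo R$.

\begin{lemma}\label{wermer}
The set $X\subset K_0$ is polynomially convex, projects onto $R$, and contains no non
constant holomorphic disc. Every point of $X$ is a limit of points of $X_n$. Moreover
$\bo X\subset\Sigma$, and every neighborhood of $\bo X$ contains $\bo X_n$ for large $n$.
\end{lemma}

\begin{proof}
The sets $K_n$ decrease and project onto $R$, and they are polynomially convex by a).
So $X$ is polynomially convex and projects onto $R$. By (ii) each fiber of $X$ is
covered by $2^n$ discs of radius $4^{-n}$, so it has no interior. Hence $z$ is not
constant on a non constant holomorphic disc in $X$. Such a disc would then contain a
graph over some $\Delta_n$, against (iii).

The second sentence follows from (ii). Since $q_k/e^2\geq0$ on $\bo R$, the function
$v/e$ is real on $\bo X_n$. By (ii) it is real on $\bo X$, and $|v|\leq\eta$ there. So
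$\bo X\subset\Sigma$. Finally $\bo X_n$ lies in $K_n\cap\{z\in\bo R\}$, and these compact
sets decrease to $\bo X$.
\end{proof}

\step{c}{Deforming the plane}
This is the main step. We state it for any polynomially convex subset of $K_0$, as it
will be used twice.

\begin{proposition}
Let $Y\subset K_0$ be compact and polynomially convex. There is a totally real plane $P$
such that $P\cap Y=P_0\cap Y$, with the same tangent planes as $P_0$ at these points, and
such that every positive closed current on $\C^2\setminus P$ with bounded support is
supported in $Y$.
\end{proposition}

\begin{proof}
Let $\varphi$ be adapted to $Y$ (\S1 b)). Let $B\supset K_0$ be a closed ball centered at
the origin, outside which $P_0=\Pi$ and $\varphi$ is radial. On $\Pi$ the form
$\bar z\,dz+\bar w\,dw=\bar z\,dz+z\,d\bar z$ is real, so $d^c|x|^2$ restricts to zero.
Hence so does $d^c\varphi$ on $\Pi\setminus B$.

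Put $\lambda=\kappa\,d^c\varphi$, where $\kappa$ is a compactly supported cut-off function
equal to $1$ on $3B$. For $\delta>0$ small, the forms $\sigma_t=\sigma+t\,d\lambda$ are
symplectic for $0\leq t\leq\delta$. Define a compactly supported vector field $\xi_t$ by
$\sigma_t(\xi_t,\cdot)=-\lambda$. Its flow $\Phi_t$ satisfies $\Phi_t^*\sigma_t=\sigma$.
So $\sigma_\delta$ vanishes on $P=\Phi_\delta(P_0)$.

The surface $\Pi\setminus B$ is lagrangian for $\sigma_t$, and $\lambda$ restricts to zero
on it. Thus $\xi_t$ is tangent to it. For $\delta$ small it follows that $P=\Pi$ outside
$2B$. Consequently the form
$$\tilde\sigma=\sigma+\delta\,dd^c\varphi$$
vanishes on the whole of $P$: it equals $\sigma_\delta$ in $3B$, and both of its terms
vanish on $\Pi\setminus B$.

Since $\lambda$ vanishes to infinite order on $Y$, the map $\Phi_\delta$ fixes each point
of $Y$ and its differential there is the identity. So $P\cap Y=P_0\cap Y$, with the same
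tangent planes, and $P$ is totally real at these points by Lemma \ref{plane}. At a point
outside $Y$ the form $\tilde\sigma$ is positive on every complex line, because $\sigma$
vanishes on complex lines. So $P$ is totally real there as well.

Finally, the primitive $\Im(w\,dz)+\delta\,d^c\varphi$ of $\tilde\sigma$ is closed on $P$,
hence exact on $P$. If $\Theta$ is a current as in the statement, Lemma \ref{stokes} gives
$$0=\int\Theta\wedge\tilde\sigma=\delta\int\Theta\wedge dd^c\varphi .$$
Therefore $\Theta$ vanishes outside $Y$.
\end{proof}

We denote by $D$ the smooth closed disc $P\cap3B$.

\step{d}{The disc}
Take $Y=X$. Suppose that a curve is attached to $D$. Its part outside $P$ is non empty,
since $P$ is totally real. By the proposition this part lies in $X$, which contradicts
Lemma \ref{wermer}. So no curve is attached to $D$.

\begin{lemma}\label{hull}
A function $G$ holomorphic near $3B$ which has no zero on $D$ has no zero on $X$.
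\end{lemma}

\begin{proof}
As $D$ is a disc, it has a neighborhood on which $G$ has a continuous logarithm and
$|G|\geq c>0$. We have $\bo X\subset P_0\cap X=P\cap X\subset D$. So this neighborhood
contains $\bo X_n$ for large $n$. Let $G_n(z)$ be the product of the values $G(z,v)$ over
the roots $v$ of $F_n(z,\cdot)$, with multiplicities. This function is continuous on $R$,
holomorphic inside, and has a continuous logarithm on $\bo R$. By the argument principle
it has no zero. So $G$ has no zero on $X_n$. The maximum principle for $1/G$ on the curve
$X_n$ gives $|G|\geq c$ on $X_n$. In the limit, $|G|\geq c$ on $X$.
\end{proof}

In particular $X\subset r(D)$. But $X$ is not contained in $P$, because $X$ projects onto
$R$ and $P\cap X\subset P_0\cap K_0$ does not. Hence $D$ is not rationally convex. This
proves the second assertion of Theorem 1.

\step{e}{The torus}
We return to a general $Y$ and to the plane $P$ of the proposition. Let $M$ be a
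rationally convex totally real torus which is real analytic near a point $p$, for
instance $\{|z|=|w|=1\}$. There is a biholomorphism $\Psi$ from a neighborhood $W$ of $0$
onto a neighborhood of $p$, with $\Psi(0)=p$ and $\Psi^{-1}(M)=\Pi\cap W$. For $\epsilon$
small,
$$T=(M\setminus\Psi(W))\cup\Psi(\epsilon P\cap W)$$
is a smooth totally real torus. It coincides with $M$ outside a ball around $p$ of radius
$O(\epsilon)$. Put $\Psi_\epsilon(x)=\Psi(\epsilon x)$.

Let $\rho$ be the distance to $M$. Choose a rationally convex compact neighborhood $U$ of
$M$ near which $\rho^2$ is smooth and strictly plurisubharmonic. Choose a smooth function
$\beta\geq0$ with compact support in $\Psi(W)$ and $\beta(p)>0$, so small that
$\psi=\rho^2-\beta$ is still strictly plurisubharmonic near $U$. These choices do not
depend on $\epsilon$. Now fix $\epsilon$ so small that $\Psi_\epsilon(3B)$ lies in a
euclidean ball $B'$ contained in $\{\psi<0\}$ and in the interior of $U$. Then $T$ lies in
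the interior of $U$, so $r(T)\subset U$. Also $\psi\leq0$ on $T$.

\begin{lemma}\label{local}
A positive closed current on $\C^2\setminus T$ supported in $U$ is supported in
$\Psi_\epsilon(Y)$.
\end{lemma}

\begin{proof}
By the maximum principle (\S1 a)) its support lies in $\{\psi\leq0\}\setminus T$. Outside
the support of $\beta$ the sets $\{\psi\leq0\}$, $M$ and $T$ coincide. So the current is
supported in a compact subset of $\Psi(W)$. Its pull-back by $\Psi_\epsilon$, extended by
zero, is a positive closed current on $\C^2\setminus P$ with bounded support. The
proposition applies.
\end{proof}

Take again $Y=X$. By Lemmas \ref{wermer} and \ref{local}, no curve attached to $T$ lies in
$U$, hence none lies in $r(T)$. If a polynomial has no zero on $T$, Lemma \ref{hull}
applied to its composition with $\Psi_\epsilon$ shows that it has no zero on
$\Psi_\epsilon(X)$. So $r(T)$ contains $\Psi_\epsilon(X)$, which is not contained in $T$.
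This ends the proof of Theorem 1.

\section*{3. Proof of Theorem 2}

Take $m=N+1$ and $Y=\{z\in R,\ v=0\}$, which is polynomially convex by \S2 a). Let $T$ and
$U$ be given by \S2 e). We identify $3B$ with its image by $\Psi_\epsilon$, so that $(z,v)$
are coordinates near $Y$. By Lemma \ref{plane}, $Y$ meets $T$ along $\bo Y$ and at finitely
many other points. Thus $Y\setminus T$ is a connected smooth curve, closed in
$\C^2\setminus T$.

We show that all tori near $T$ have the second property of the theorem. We then find, in
any neighborhood of $T$, a non empty open set of tori having the first.

\step{a}{The bound on the topology}
Suppose on the contrary that there are tori $T_k\to T$ and attached Riemann surfaces
$u_k:S_k\to r(T_k)$ with $\chi(S_k)>-N$. For large $k$ we have $T_k\subset U$, so
$r(T_k)\subset U$. Let $\Theta_k$ be the current on $\C^2\setminus T_k$ defined by $u_k$,
and $A_k$ its mass. By \eqref{mass}, $A_k$ is finite and a fixed proportion of it lies at
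distance at least $a$ from $T_k$. After extraction, $\Theta_k/A_k$ therefore converges to a
non zero positive closed current on $\C^2\setminus T$. By Lemma \ref{local} it is supported
in $Y$. By the support theorem \cite{D} it equals $c[Y]$ for some $c>0$. We claim that
\begin{equation}\label{lelong}
\liminf cA_k\geq1 .
\end{equation}
Indeed a point $x\in Y\setminus T$ is a limit of points of $u_k(S_k)$. Take $r<r'$ small.
By Lelong's inequality, $\Theta_k$ has mass at least $\pi r^2$ in the closed ball
$B(x,r')$ for large $k$. Hence
$\liminf cA_k\geq\pi r^2/\operatorname{area}(Y\cap B(x,r'))$. Let $r$ tend to $r'$, and
then $r'$ to $0$.

Choose a compact domain $R'$ in the interior of $R$, bounded by $m+1$ real analytic curves,
which is a deformation retract of $R$ and over which $Y$ does not meet $T$. A thin
neighborhood of a suitable graph will do. Moving it slightly, we may assume that $\bo R'$
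avoids the countably many critical values of the functions $z\circ u_k$. Put
$$V_s=\{z\in R',\ |v|\leq s\}.$$
Fix $0<s_0\leq\eta$ such that $V_{s_0}$ avoids $T$, and hence $T_k$ for large $k$. Every
component of $\C\setminus R'$ meets $\C\setminus R$. By Runge's theorem, $R'$ is then cut out
of $R$ by inequalities $|F|\leq1$ with $F$ holomorphic near $R$. So, for $s\leq s_0$, the set
$V_s$ is polynomially convex in the coordinates of the model (\S2 a)).

The mass of $\Theta_k$ in $\{z\in R',\ s_0/2\leq|v|\leq s_0\}$ is $o(A_k)$, as this compact
set avoids $Y$. By the coarea formula there is $s_k\in\,]s_0/2,s_0[$ such that the slice of
$u_k$ by $\{z\in R',\ |v|=s_k\}$ has length $o(A_k)$. We take $s_k$ generic. Then
$E_k=u_k^{-1}(V_{s_k})$ is a compact surface with piecewise analytic boundary in the interior
of $S_k$. The area of $z\circ u_k:E_k\to R'$ is $(c+o(1))A_k\operatorname{area}(R')$.

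Let $E_k'$ be the union of the components of $E_k$ with negative Euler characteristic. Apply
\eqref{ahlfors} over $R'$ to each component of $E_k$ and add up. We get
$$-\chi(E_k')\ \geq\ (N-o(1))\,cA_k .$$
The left side is an integer. So \eqref{lelong} gives $\chi(E_k')\leq-N$ for large $k$.

Finally, no component of $S_k\setminus E_k'$ is a disc. As $S_k$ is connected, such a disc
$\Delta$ would be bounded by a boundary circle of $E_k'$, so that
$u_k(\bo\Delta)\subset V_{s_k}$. By the maximum principle $u_k(\Delta)$ would lie in the ball
$B'$, where the coordinates of the model are defined. By polynomial convexity it would then
lie in $V_{s_k}$. Thus $E_k$ would contain both sides of one of its boundary circles, which
is absurd.

All the components of $S_k\setminus E_k'$ have therefore non positive Euler characteristic.
Hence $\chi(S_k)\leq\chi(E_k')\leq-N$, a contradiction.

\step{b}{Making the curve stable}
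Along $\bo Y$ the tangent planes of $T$ are those of $\Sigma$. They are spanned by $(\tau,0)$
and $(0,e)$, where $\tau$ is the unit tangent of $\bo R$. Let $\kappa$ be a cut-off function
on $\C^2$, supported near the outer circle of $\bo Y$ and equal to $1$ on a neighborhood of
it. For $t>0$ small, let $T_t$ be the image of $T$ by the diffeomorphism
$(z,v)\mapsto(z,v\exp(it\kappa))$. This torus is close to $T$ and contains $\bo Y$. Its
tangent planes there are spanned by $(\tau,0)$ and $(0,\ell)$, where $\ell=e\exp(it)$ on the
outer circle and $\ell=e$ on the others.

Given a torus $T'$ near $T_t$, we look for a map $u:R\to\C^2$ of class $C^{1,\alpha}$, close to
the parametrization $z\mapsto(z,0)$ of $Y$, such that
\begin{equation}\label{beltrami}
\frac{\bo u}{\bo\bar z}=\mu\,\frac{\bo u}{\bo z},\qquad u(\bo R)\subset T'.
\end{equation}
The Beltrami coefficient $\mu$ is a second unknown. It varies in a finite dimensional real
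space $\mathcal M$ of smooth functions with compact support in the interior of $R$. For
$T'=T_t$ we have the solution $(z,0)$ with $\mu=0$. With suitable defining functions for
$T_t$, the linearization of \eqref{beltrami} at this solution is
$$(\dot z,\dot v,\dot\mu)\longmapsto\big(D_\tau\dot z-(\dot\mu,0),\ D_\ell\dot v\big).$$

We check with \S1 c) that it is onto. The cokernel of $D_\tau$ is finite dimensional, and a
non zero holomorphic function cannot be orthogonal to all compactly supported functions. So
the first component is onto for a suitable $\mathcal M$. The cokernel of $D_\ell$ is dual to
the space of holomorphic functions $h$ such that $h\ell\,dz$ is real along $\bo R$. Recall that
$e\,dz$ is real there. So $h$ sends the outer circle into the line $\exp(-it)\R$, and the other
circles into $\R$. No non empty bounded open set has its boundary in the union of two lines.
Hence $h$ is constant. Its value lies on both lines, so $h=0$ and $D_\ell$ is onto.

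By the implicit function theorem, \eqref{beltrami} has a solution with $\mu$ small for every
$T'$ close enough to $T_t$. It is a Riemann surface attached to $T'$, for the complex structure
on $R$ defined by $\mu$. The circles of $\bo Y$ lie in the disc $D\subset T$, so the circles of
$u(\bo R)$ are contractible in $T'$. By the argument principle $u(R)\subset r(T')$. Since $u(R)$
is not contained in $T'$, this torus is not rationally convex. For $t$ small, and $T'$ close to
$T_t$, part a) also applies to $T'$. This proves Theorem 2.

\medskip\noindent\textbf{Final remark.}
In Theorem 1 we do not claim that $r(T)$ reduces to $T\cup\Psi_\epsilon(X)$. It may contain
analytic discs which are part of no attached curve, and we do not know whether the rational hull
of a totally real surface in $\C^2$, when non trivial, always contains an analytic disc. Our
construction also relies on a flat function, so it leaves open whether Theorem 1 has a real
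analytic version.

\end{document}
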